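\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta,urlcolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\title[Fast Dispersion in Weierstrass Crystals by Differencing]{Fast Dispersion in Weierstrass Crystals \\ by Differencing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the van der Corput lemma for Weierstrass functions due to Leclerc, Sabri and Sahlsten, which produces long-range crystals with arbitrarily fast polynomial dispersion. The increments of a Weierstrass function by $\lambda$-adic rationals are analytic. Unless the function is itself analytic, the classical van der Corput lemma applies uniformly to all of its rescaled increments. One induction in $L^2$ then gives both power decay for all parameters and fast decay for large lacunarity, without non-concentration estimates. The lacunarity that guarantees dispersion at rate $|t|^{-N}$ drops from $2^{10^7N}$ to about $2^{30N}$.
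\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background on dispersion in crystals}
A Hamiltonian $H$ on $\ell^2(\Z)$ disperses when $\|e^{-itH}\|_{\ell^1\to\ell^\infty}$ tends to zero, so that a localised state becomes uniformly small at large times. For periodic Schr\"odinger operators on $\Z$, Damanik, Fillman and Young \cite{DFY} proved that this norm is $O(|t|^{-1/3})$, as it is for the free Laplacian. More can happen if hopping is allowed over all distances. Given summable weights $w_k=w_{-k}\ge0$, consider the \emph{crystal} with Hamiltonian
\[
(H_{\mathbf w}u)(n)=\sum_{k\in\Z}w_ku(n+k),\qquad u\in\ell^2(\Z).
\]
Kerner, Post, Sabri and T\"aufer \cite{KPST} found a long-range crystal with rate $|t|^{-1/2}$, and others that do not disperse. Leclerc, Sabri and Sahlsten \cite{LSS} then discovered that lacunary hopping can beat any given power of $t$.

The aim of this paper is a simpler proof of their result. We begin with its form for crystals, which is \cite[Theorem 1.1]{LSS} with the threshold $2^{10^7N}$ given there lowered to $2^{30N}$.

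\begin{theorem}\label{thm:crystal}
Let $N\ge1$ and $\lambda>2^{30N}$ be integers. Put $w_{\pm\lambda^j}=2^{-j}$ for $j\ge0$, and let all other weights vanish. Then, for all sufficiently large $|t|$,
\[
\|e^{-itH_{\mathbf w}}\|_{\ell^1(\Z)\to\ell^\infty(\Z)}\le|t|^{-N}.
\]
\end{theorem}

\subsection{From dispersion to oscillatory integrals with Weierstrass phase}
Let $\varphi:\R\to\R$ be real analytic and $1$-periodic, let $0<\mu<1$, and let $\lambda\ge2$ be an integer. The associated \emph{Weierstrass function} on $\T=\R/\Z$ is
\begin{equation}\label{e:W}
W(\theta)=\sum_{j\ge0}\mu^j\varphi(\lambda^j\theta),\qquad\text{so that}\qquad W(\theta)=\varphi(\theta)+\mu W(\lambda\theta).
\end{equation}
We study the quantity
\[
D(t)=\sup_{n\in\Z}\Big|\int_0^1e^{2\pi in\theta}e^{itW(\theta)}\,d\theta\Big|,
\]
which is even in $t$ by complex conjugation. The Fourier transform turns the Hamiltonian of Theorem~\ref{thm:crystal} into multiplication by $W$, with $\varphi(\theta)=2\cos2\pi\theta$ and $\mu=1/2$. The $\ell^1\to\ell^\infty$ norm of an operator is the supremum of the moduli of its matrix entries, so in that case
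\begin{equation}\label{e:floquet}
\|e^{-itH_{\mathbf w}}\|_{\ell^1(\Z)\to\ell^\infty(\Z)}=D(t).
\end{equation}

When $\mu\lambda>1$ the phase $W$ is in general only H\"older continuous, and stationary phase does not apply. Power decay for a different family of autosimilar H\"older phases was obtained by Leclerc \cite{Lec} from the sum-product phenomenon. For Weierstrass phases, the main theorem of \cite{LSS} reads as follows.

\begin{theorem}[{\cite[Theorem 1.2]{LSS}}]\label{thm:main}
Let $\varphi,\mu,\lambda$ be as above, with $\varphi$ non-constant.
\begin{itemize}
\item[(1)] For some $\beta=\beta(\lambda,\mu,\varphi)>0$ we have $D(t)\lesssim|t|^{-\beta}$ as $|t|\to\infty$.
\item[(2)] There are $c(\varphi)>0$ and $\lambda_*(\mu,\varphi)\ge2$ such that, whenever $\lambda\ge\lambda_*(\mu,\varphi)$,
\[
D(t)\lesssim|t|^{-c(\varphi)\frac{\ln\lambda}{|\ln\mu|}},\qquad|t|\to\infty.
\]
\end{itemize}
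\end{theorem}

We prove both parts. The proof allows $\lambda_*(\mu,\varphi)=\kappa(\varphi)/\mu$ for a constant $\kappa(\varphi)\ge2$. For the cosine it gives $\kappa=2$ and $c=1/30$.

\subsection{Local time}
The Fourier transform of the occupation measure $W_*d\theta$ is bounded by $D$. As observed in \cite{LSS}, Fourier inversion therefore gives the following answer, for large lacunarity, to a question of Geman and Horowitz \cite{GH}.

\begin{corollary}
Let $\varphi$ be non-constant and let $k\ge0$ be an integer. If $\lambda\ge\lambda_*(\mu,\varphi)$ and $\lambda>\mu^{-(k+1)/c(\varphi)}$, then $W_*d\theta$ has a $C^k$ density. In other words, $W$ has a $C^k$ local time.
\end{corollary}

\subsection{The method and its relation to earlier work}
The only earlier proof of Theorem~\ref{thm:main} that we know is the one in \cite{LSS}, which adapts Dolgopyat's method \cite{Do}. It expands the $L^2$ norm of a twisted transfer operator over pairs of inverse branches. Most pairs are handled by van der Corput's lemma, and the exceptional pairs are counted by a separation lemma and a tree lemma. For part (2) these lemmas and the $L^2$ bound are proved again in a form suited to large $\lambda$. The $L^2$ bound is then upgraded to a contraction between weighted $C^1$ norms, so that it can be iterated.

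We keep from \cite{LSS} the $L^2$ expansion, a derivative bound of Lasota--Yorke type \cite{LY}, and the plan of gaining a power of $t$ from each of many blocks of scales. The functions $g_k$ below are their transfer operator iterates, up to a change of variable and a unimodular factor. Two changes shorten the argument.

\smallskip
(a) \emph{No exceptional pairs need to be counted.} We group pairs of branches by their difference, a $\lambda$-adic rational $h$. The phase is then the increment $W(\cdot+h)-W$, which we rescale according to the exact denominator of $h$. We also let the order of the derivative in van der Corput's lemma vary from point to point. By Montel's theorem, \emph{all} non-trivial increments then obey the same estimate. This removes both tree lemmas.

\smallskip
(b) \emph{The iteration stays in $L^2$.} Integration by parts costs only the $L^2$ norms of the amplitude and of its derivative, and the derivative bound also holds in $L^2$. No upgrade to $C^1$ is needed, and the same induction proves (1) and (2).

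\smallskip
The ingredients have their own history. Shifting by periods of one factor in order to cancel it is the device behind the $q$-analogue of van der Corput differencing \cite{HB}. Smooth increments of $W$ were studied by Ren and Shen \cite[\S\,2]{RS} under the name of regulating periods. The lower bound in \S\,\ref{sec:inc} is close to their key estimate and to their separation condition (H), which concern $\mu\lambda>1$. We derive it for all parameters from a Fourier criterion for the smoothness of $W$ that goes back to Kaplan, Mallet-Paret and Yorke \cite{KMY}; see also \cite[Lemma 2.2]{Liu}. The part of that criterion which we need is proved below. No result of these papers is assumed.

\subsection*{Organisation of the paper}
In \S\,\ref{sec:avg} we introduce the averaging operators. In \S\,\ref{sec:diff} we state an estimate for the increments of $W$ and deduce Theorem~\ref{thm:main} from it. The estimate is proved in \S\,\ref{sec:inc} for general parameters, and in \S\,\ref{sec:large} with a uniform exponent for large $\lambda$. Theorem~\ref{thm:crystal} is proved at the end of \S\,\ref{sec:large}.

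\section{Proof of Theorems \ref{thm:crystal} and \ref{thm:main}}

Besides Montel's theorem and Cauchy's estimates, we use the classical van der Corput lemma \cite[Chapter VIII, \S\,1.2]{St}: if $q\ge2$, and $\psi$ is a smooth real function with $|\psi^{(q)}|\ge\Lambda>0$ on a bounded interval $J$, then
\begin{equation}\label{e:vdc}
\Big|\int_Je^{i\psi(y)}\,dy\Big|\le C_q\Lambda^{-1/q},
\end{equation}
where $C_q$ depends only on $q$.

We may assume that \emph{the least period of $\varphi$ is $1$}. Indeed, if it is $1/a$ with $a\in\mathbb N$, then replacing $\varphi$ by $\varphi(\cdot/a)$ replaces $W$ by $W(\cdot/a)$. This only relabels the non-zero Fourier coefficients of $e^{itW}$, so $D$ is unchanged. We may also assume $t>0$. Unless stated otherwise, constants $C$ and those implicit in $\lesssim$ depend only on $\varphi,\mu,\lambda$.

\subsection{Averaging operators}\label{sec:avg}
Fix $n\in\Z$ and $t>0$, and write $\|\cdot\|$ for the norm of $L^2(\T)$. For $k\ge0$, let $G_k=\lambda^{-k}\Z/\Z$ and
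\[
P_ku(\theta)=\lambda^{-k}\sum_{h\in G_k}e^{2\pi inh}u(\theta+h).
\]
This is the orthogonal projection onto the frequencies congruent to $-n$ modulo $\lambda^k$. Hence $P_kP_j=P_k$ for $j\le k$. Also, $P_k$ commutes with differentiation and with multiplication by $\lambda^{-k}$-periodic functions.

Let $S_k(\theta)=\sum_{j<k}\mu^j\varphi(\lambda^j\theta)$, and define the smooth functions
\[
g_k=P_k(e^{itS_k}),\qquad\text{so that } g_0=1.
\]
The tail $W-S_k=\mu^kW(\lambda^k\cdot)$ is $\lambda^{-k}$-periodic, and therefore
\begin{equation}\label{e:factor}
P_k(e^{itW})=e^{it\mu^kW(\lambda^k\cdot)}g_k.
\end{equation}
Since $P_k$ preserves the Fourier coefficient at $-n$, we get for every $k$
\begin{equation}\label{e:reduce}
\Big|\int_0^1e^{2\pi in\theta}e^{itW(\theta)}\,d\theta\Big|\le\|P_k(e^{itW})\|=\|g_k\|.
\end{equation}
We will show that $\|g_k\|$ decays like a power of $\lambda^{-k}$ for as long as $t\mu^k\ge\sqrt t$. First we bound the derivative.

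\begin{lemma}[Lasota--Yorke in $L^2$]\label{lem:ly}
For all $k\ge0$ we have $\|g_k'\|\le t\|\varphi'\|_\infty\sum_{j<k}\lambda^j\|g_j\|$.
\end{lemma}

\begin{proof}
Since $P_{j+1}=P_{j+1}P_j$ and $\varphi(\lambda^j\cdot)$ is $\lambda^{-j}$-periodic, we have $g_{j+1}=P_{j+1}(e^{it\mu^j\varphi(\lambda^j\cdot)}g_j)$. Differentiating gives $\|g_{j+1}'\|\le\|g_j'\|+t\lambda^j\|\varphi'\|_\infty\|g_j\|$. Now sum over $j<k$.
\end{proof}

\subsection{Dispersion and differencing}\label{sec:diff}
The elements of $G_{s+1}\setminus G_s$ are the fractions $r/\lambda^{s+1}$ with $\lambda\nmid r$. Translation by such a fraction affects only the first $s+1$ terms of $W$. For $s\ge0$ and $r\in\Z\setminus\lambda\Z$, we define the rescaled increment
\begin{equation}\label{e:F}
F_{s,r}(y)=\mu^{-s}\Big[W\Big(\frac{y+r/\lambda}{\lambda^s}\Big)-W\Big(\frac y{\lambda^s}\Big)\Big]
=\sum_{\ell=0}^s\mu^{-\ell}\Big[\varphi\Big(\frac{y+r/\lambda}{\lambda^\ell}\Big)-\varphi\Big(\frac y{\lambda^\ell}\Big)\Big].
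\end{equation}
Given $d\ge2$, say that \emph{the increments have type $d$} if there is a constant $C$ such that
\begin{equation}\label{e:type}
\Big|\int_Je^{iTF_{s,r}(y)}\,dy\Big|\le CT^{-1/d}
\end{equation}
for all $s\ge0$, $r\in\Z\setminus\lambda\Z$, $T>0$, and all intervals $J\subset\R$ of length at most $1$.

\begin{proposition}[Increment estimate]\label{prop:inc}\leavevmode
\begin{itemize}
\item[(1)] If $W$ is not analytic, the increments have type $d$ for some $d=d(\lambda,\mu,\varphi)$.
\item[(2)] There are $\kappa(\varphi),d(\varphi)\ge2$ such that the increments have type $d(\varphi)$ whenever $\mu\lambda\ge\kappa(\varphi)$.
\end{itemize}
\end{proposition}

We postpone the proof and first explain how this yields dispersion. The next lemma measures the gain between two scales.

\begin{lemma}[Differencing]\label{lem:diff}
If the increments have type $d$, then for $0\le j<k$,
\[
\|g_k\|^2\le\lambda^{j-k}\|g_j\|^2+C(t\mu^k)^{-1/d}\Big(\|g_j\|^2+(k-j)\lambda^{-k}\|g_j\|\,\|g_j'\|\Big).
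\]
\end{lemma}

\begin{proof}
Put $u=P_j(e^{itW})$ and $\delta=(t\mu^k)^{-1/d}$. As $P_ku=P_k(e^{itW})$, we have
\begin{equation}\label{e:expand}
\|g_k\|^2=\langle P_ku,u\rangle\le\lambda^{-k}\sum_{h\in G_k}|I_h|,\qquad I_h:=\int_0^1u(\theta+h)\overline{u(\theta)}\,d\theta.
\end{equation}
For the $\lambda^j$ elements $h\in G_j$ we use $|I_h|\le\|u\|^2=\|g_j\|^2$. This gives the first term.

Every other $h$ has the form $r/\lambda^{s+1}$ with $j\le s<k$ and $\lambda\nmid r$. By \eqref{e:factor} and \eqref{e:F},
\[
I_h=\int_0^1e^{i\psi(\theta)}A(\theta)\,d\theta,\qquad\psi(\theta)=t\mu^sF_{s-j,r}(\lambda^s\theta),\quad A(\theta)=g_j(\theta+h)\overline{g_j(\theta)}.
\]
Cut $[0,1]$ into intervals $[a,b]$ of length $\lambda^{-s}$. Applying \eqref{e:type} with $T=t\mu^s\ge t\mu^k$ gives $|\int_a^xe^{i\psi}|\lesssim\delta\lambda^{-s}$ for $x\in[a,b]$. Integrate by parts, and use $|A(b)|\le\lambda^s\int_a^b|A|+\int_a^b|A'|$, to get
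\[
\Big|\int_a^be^{i\psi}A\Big|\lesssim\delta\lambda^{-s}\Big(|A(b)|+\int_a^b|A'|\Big)\le\delta\int_a^b\big(|A|+2\lambda^{-s}|A'|\big).
\]
Summing over the intervals and applying Cauchy--Schwarz yields
\[
|I_h|\lesssim\delta\big(\|g_j\|^2+\lambda^{-s}\|g_j\|\,\|g_j'\|\big).
\]
For each $s$ there are at most $\lambda^{s+1}$ such $h$. Summing over $j\le s<k$ in \eqref{e:expand} gives the second term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Proposition~\ref{prop:inc}]
Suppose that the increments have type $d$. For $t>1$ set
\[
\gamma=\frac1{5d},\qquad L=\Big\lceil\frac{\ln t}{\ln\lambda}\Big\rceil,\qquad K=\Big\lfloor\frac{\ln t}{2|\ln\mu|}\Big\rfloor.
\]
Thus $t\le\lambda^L\le\lambda t$, and $t\mu^k\ge\sqrt t$ for $k\le K$. We claim that if $t$ is large enough, independently of $n$, then
\begin{equation}\label{e:claim}
\|g_k\|\le\lambda^{-\gamma k}\qquad(0\le k\le K).
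\end{equation}
This holds for $k=0$. Let $1\le k\le K$, assume it for all smaller indices, and take $j=\max(0,k-L)$. If $j>0$, then $t\le\lambda^{k-j}$, and Lemma~\ref{lem:ly} gives
\[
\lambda^{-k}\|g_j'\|\lesssim t\lambda^{-k}\lambda^{(1-\gamma)j}\le\lambda^{-\gamma j}.
\]
If $j=0$, the left side vanishes. In both cases $1\le k-j\le L$, so Lemma~\ref{lem:diff} yields
\[
\lambda^{2\gamma k}\|g_k\|^2\le\lambda^{2\gamma(k-j)}\big(\lambda^{j-k}+CLt^{-1/(2d)}\big)\le\lambda^{2\gamma-1}+CL(\lambda t)^{2\gamma}t^{-1/(2d)},
\]
with $C$ independent of $k$, $n$ and $t$. The first term on the right is a constant smaller than $1$, and the second is $O(t^{-1/(10d)}\ln t)$ as $t\to\infty$. Their sum is at most $1$ for large $t$, which proves \eqref{e:claim}.

Taking $k=K$ in \eqref{e:reduce}, we conclude that for large $t$,
\begin{equation}\label{e:final}
D(t)\le\lambda^{-\gamma K}\le\lambda^\gamma\,t^{-\frac1{10d}\frac{\ln\lambda}{|\ln\mu|}}.
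\end{equation}
By Proposition~\ref{prop:inc}, this proves part (2) with $c(\varphi)=1/(10d(\varphi))$ and $\lambda_*=\kappa(\varphi)/\mu$. It also proves part (1) when $W$ is not analytic.

Finally, suppose that $W$ is analytic. It is periodic, and non-constant by \eqref{e:W}, so at each point some derivative of order at least $2$ is non-zero. By compactness, $[0,1]$ splits into finitely many intervals, on each of which one such derivative is bounded away from zero. Applying \eqref{e:vdc} to $tW(\theta)+2\pi n\theta$ on each interval gives (1), uniformly in $n$.
\end{proof}

\subsection{Oscillation of the increments}\label{sec:inc}
It remains to prove Proposition~\ref{prop:inc}. Fix $\sigma=\sigma(\varphi)>0$ such that $\varphi$ extends holomorphically to $|\operatorname{Im}z|<2\sigma$. Let $\Omega=\{|\operatorname{Im}z|<\sigma\}$, and write $\|\cdot\|_\Omega$ for the supremum norm on $\Omega$. By periodicity, each derivative of $\varphi$ is bounded on $\Omega$. We use the following standard compactness argument.

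\begin{lemma}[Van der Corput for analytic families]\label{lem:family}
Let $p\ge2$ be an integer and let $M\ge1$. Suppose that $F:\R\to\R$ is smooth, that $f=F^{(p)}$ extends holomorphically to $\Omega$, and that
\[
\|f\|_\Omega\le M,\qquad\max_{[y,y+M]}|f|\ge1/M\quad\text{for every }y\in\R.
\]
Then $|\int_Je^{iTF}|\le CT^{-1/d}$ for all $T>0$ and all intervals $J$ of length at most $1$, where $C$ and $d\ge2$ depend only on $p,M,\sigma$.
\end{lemma}

\begin{proof}
There is an integer $m=m(M,\sigma)\ge1$ such that every such $f$ satisfies
\[
\max_{0\le q\le m}|f^{(q)}(y)|\ge1/m\qquad\text{for all }y\in\R.
\]
Otherwise, since the hypotheses are translation invariant, we could find functions $f_m$ satisfying them with $|f_m^{(q)}(0)|<1/m$ for all $q\le m$. By Montel's theorem a subsequence would converge locally uniformly on $\Omega$. The limit would have zero Taylor series at $0$, and so would vanish identically. This contradicts $\max_{[0,M]}|f_m|\ge1/M$.

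By Cauchy's estimates, $f',\dots,f^{(m+1)}$ are bounded on $\R$ in terms of $M$ and $\sigma$. Hence $J$ splits into a bounded number of intervals, on each of which $|F^{(q)}|\ge1/(2m)$ for a single $q\in\{p,\dots,p+m\}$. For $T\ge1$ the conclusion follows from \eqref{e:vdc}, with $d=p+m$. For $T<1$ it is trivial.
\end{proof}

Our normalisation of the period enters through the following observation:
\begin{equation}\label{e:nonpoly}
\text{if $h\notin\Z$, then neither $\varphi(\cdot+h)-\varphi$ nor $W(\cdot+h)-W$ is a polynomial.}
\end{equation}
Indeed, both functions are periodic with mean zero, so either one would vanish if it were a polynomial. But $h$ is not a period of $\varphi$, and every period of $W$ is a period of $\varphi=W-\mu W(\lambda\cdot)$.

\begin{proof}[Proof of Proposition~\ref{prop:inc}(1)]
Choose $p\ge2$ with $\mu\lambda^p\ge2$, and put $f_{s,r}=F_{s,r}^{(p)}$. We first show, by computing one Fourier coefficient, that
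\begin{equation}\label{e:eta}
\eta:=\inf_{s,r}\ \sup_\R|f_{s,r}|>0.
\end{equation}
By \eqref{e:W}, $\widehat W(\lambda m)=\widehat\varphi(\lambda m)+\mu\widehat W(m)$. Also $|\widehat\varphi(m)|\lesssim e^{-\sigma|m|}$. Hence, for each integer $m\ne0$, the limit
\[
c_m:=\lim_{j\to\infty}\mu^{-j}\widehat W(\lambda^jm)=\widehat W(m)+\sum_{\ell\ge1}\mu^{-\ell}\widehat\varphi(\lambda^\ell m)
\]
exists. The last sum is $O(e^{-\sigma|m|})$, because $\lambda^\ell|m|\ge|m|+\lambda^\ell-1$. If all the $c_m$ vanished, then $\widehat W$ would decay exponentially and $W$ would be analytic. So we may fix $m\ne0$ with $c_m\ne0$.

Fix also an integer $b$ with $2^b>|m|$. If $\lambda\nmid r$, then $\lambda^{b+1}\nmid mr$. To see this, take a prime that divides $\lambda$ to a higher power than it divides $r$, and note that it divides $m$ fewer than $b$ times.

For $s\ge b$, the first expression in \eqref{e:F} shows that the $\lambda^s$-periodic function $F_{s,r}$ has, at the frequency $\omega=m\lambda^{-b}$, the Fourier coefficient
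\[
\lambda^{-s}\int_0^{\lambda^s}F_{s,r}(y)e^{-2\pi i\omega y}\,dy=\big(e^{2\pi imr/\lambda^{b+1}}-1\big)\,\mu^{-s}\,\widehat W(\lambda^{s-b}m).
\]
The first factor on the right has modulus at least $4\lambda^{-b-1}$. Therefore
\[
\sup_\R|f_{s,r}|\ge|2\pi\omega|^p\cdot4\lambda^{-b-1}\cdot\mu^{-s}|\widehat W(\lambda^{s-b}m)|.
\]
This lower bound does not involve $r$, and has a positive limit as $s\to\infty$. That takes care of all large $s$. Only finitely many functions $f_{s,r}$ remain, since $r$ matters only modulo $\lambda^{s+1}$, and none of them vanishes identically by \eqref{e:nonpoly}. This proves \eqref{e:eta}.

After $p$ differentiations, the $\ell$-th term of the sum in \eqref{e:F} has period $\lambda^\ell$ and is bounded on $\Omega$ by $2^{1-\ell}\|\varphi^{(p)}\|_\Omega$. Thus $\|f_{s,r}\|_\Omega\le4\|\varphi^{(p)}\|_\Omega$. Moreover, for some $\ell_0$ independent of $s$ and $r$, the function $f_{s,r}$ is uniformly within $\eta/4$ of a $\lambda^{\ell_0}$-periodic function. By \eqref{e:eta}, the maximum of $|f_{s,r}|$ on any closed interval of length $\lambda^{\ell_0}$ is then at least $\eta/2$. So Lemma~\ref{lem:family} applies to all the $F_{s,r}$ with the same $p$ and $M$.
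\end{proof}

\subsection{A uniform exponent for large \texorpdfstring{$\lambda$}{lambda}}\label{sec:large}
When $\mu\lambda$ is large, the term $\ell=0$ dominates the second derivative of \eqref{e:F}. This makes the type depend on $\varphi$ alone. Given $r\in\Z\setminus\lambda\Z$, we choose $v\equiv r/\lambda\pmod1$ with $1/\lambda\le|v|\le1/2$.

\begin{proof}[Proof of Proposition~\ref{prop:inc}(2)]
Assume $\mu\lambda\ge2$. By \eqref{e:F}, we can write $F_{s,r}''/v=Q_v+E$, where
\[
Q_v(z)=\frac{\varphi''(z+v)-\varphi''(z)}v=\int_0^1\varphi'''(z+xv)\,dx
\]
and
\[
\|E\|_\Omega\le2\lambda\|\varphi''\|_\Omega\sum_{\ell\ge1}(\mu\lambda^2)^{-\ell}\le\frac{4\|\varphi''\|_\Omega}{\mu\lambda}.
\]
The integral defines a $1$-periodic function $Q_v$ for every $v\in[-\frac12,\frac12]$, with $\|Q_v\|_\Omega\le\|\varphi'''\|_\Omega$. The quantity $\max_{[0,1]}|Q_v|$ is continuous in $v$. It is positive for $v\ne0$ by \eqref{e:nonpoly}, and for $v=0$ because $\varphi'''\not\equiv0$. Hence it is at least $2\varepsilon$, for some $\varepsilon=\varepsilon(\varphi)>0$.

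Let $\kappa(\varphi)=\max(2,4\|\varphi''\|_\Omega/\varepsilon)$. If $\mu\lambda\ge\kappa(\varphi)$, then $\|E\|_\Omega\le\varepsilon$. So Lemma~\ref{lem:family} applies to $F_{s,r}/|v|$ with $p=2$ and $M=\max(1/\varepsilon,\|\varphi'''\|_\Omega+\varepsilon)$, and gives an exponent $d$ depending only on $\varphi$. Since $(T|v|)^{-1/d}\le\lambda^{1/d}T^{-1/d}$, we obtain \eqref{e:type}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. For the cosine, a direct computation replaces compactness and gives the constants announced in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:crystal}]
Let $\varphi(\theta)=2\cos2\pi\theta$ and $\mu\lambda\ge2$. The term $\ell=0$ in \eqref{e:F} is
\[
-4\sin(\pi v)\sin(2\pi y+\pi v),
\]
a sinusoid of amplitude at least $8/\lambda$. For each $q\ge2$, the other terms contribute at most $4/(\mu\lambda^2-1)\le3/\lambda$ to $(2\pi)^{-q}F_{s,r}^{(q)}$. Since $\max(|\sin x|,|\cos x|)\ge1/\sqrt2>5/8$, we get
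\[
\max_{q=2,3}\,(2\pi)^{-q}|F_{s,r}^{(q)}(y)|\ge2/\lambda\qquad\text{for all }y\in\R.
\]
The third and fourth derivatives of $F_{s,r}$ are bounded uniformly in $s$ and $r$. Splitting $J$ as in the proof of Lemma~\ref{lem:family} and applying \eqref{e:vdc}, we see that the increments have type $3$. So \eqref{e:final} holds with $1/(10d)=1/30$.

Now take $\mu=1/2$ and $\lambda>2^{30N}$. The decay exponent in \eqref{e:final} is $\frac1{30}\log_2\lambda>N$. Thus $D(t)\le|t|^{-N}$ for large $|t|$, and \eqref{e:floquet} finishes the proof.
\end{proof}

\end{document}
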